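\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
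\allowdisplaybreaks

\title[A phase transition for non-Gaussian multiplicative chaos]{A phase transition in the universality of Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiplicative chaos of log-correlated random series on $[0,1]^d$ with i.i.d.\ non-Gaussian coefficients and about $R^\alpha$ non-redundant modes of frequency at most $R$. For the usual random Fourier series, where $\alpha=d$, this measure is known to be equivalent to a suitably coupled Gaussian multiplicative chaos (GMC). We show that this invariance principle is false in general, and we locate the point at which it breaks down. If $d-\gamma^2/2>\alpha$, the chaos with parameter $\gamma$ is singular with respect to \emph{every} log-correlated GMC under \emph{every} coupling, although the field is asymptotically Gaussian at small scales. If $d-\gamma^2/2<\alpha$, it can be coupled to an equivalent GMC. For the two-dimensional wave equation with log-correlated data, the transition occurs at $\gamma=\sqrt2$. We also find two GMCs with the same parameter whose kernels differ by a H\"older function and which are singular under every coupling.
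\end{abstract}

\maketitle

\section{Introduction}
This article asks when the multiplicative chaos of a non-Gaussian log-correlated field is a \emph{Gaussian multiplicative chaos (GMC)} up to a density. We first define the fields and state the results. We then discuss earlier work and outline the proofs.

Fix $d\ge1$ and $\alpha>0$, and set $I:=[0,1]^d$ and $N_n:=2^{\alpha n}$. Let $(\phi_k)$ be real $C^1$ functions on $I$, with the index set divided into finite blocks $B_1,B_2,\dots$. Consider the random series
\begin{equation}\label{eq:field}
S_n:=\sum_{j=1}^nX_j\,,\qquad X_j:=\sum_{k\in B_j}a_k\phi_k\,,
\end{equation}
where the coefficients $a=(a_k)$ are i.i.d.\ and
\begin{equation}\label{eq:coeff}
\E[a_1]=0,\qquad \E[a_1^2]=1,\qquad \E[e^{\lambda a_1}]<\infty\ \text{ for all }\lambda\in\R .
\end{equation}
Write $K_n(x,y):=\E[X_n(x)X_n(y)]$ and $K_{\le n}:=\sum_{j\le n}K_j$. We assume that, for all $n\ge1$, $x,y\in I$ and $0<r\le\sqrt d$,
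\begin{gather}
|B_n|\le CN_n\,,\qquad \|\phi_k\|_\infty+2^{-n}\|\nabla\phi_k\|_\infty\le CN_n^{-1/2}\quad(k\in B_n)\,,\tag{A1}\label{A1}\\
\big|K_{\le n}(x,y)-\log\min\{2^n,|x-y|^{-1}\}\big|\le C\,,\tag{A2}\label{A2}\\
\int_{\{z\in I\,:\,|z-x|\le r\}}K_n(x,z)^2\dd z\le C\,r^{d-\alpha}N_n^{-1}\,.\tag{A3}\label{A3}
\end{gather}
Thus the field is log-correlated, and its oscillations at scale $2^{-n}$ are made of about $N_n$ small independent terms. Condition \eqref{A3} says that these terms are not redundant: on a ball of radius $r$, the field $X_n$ has at least of order $(2^nr)^\alpha$ degrees of freedom.

For $\gamma\in(0,\sqrt{2d})$, define
\[
\cE_n(x):=\frac{e^{\gamma S_n(x)}}{\E[e^{\gamma S_n(x)}]}\,,\qquad \mu_n(\mathrm dx):=\cE_n(x)\dd x\,,\qquad D:=d-\frac{\gamma^2}2\,.
\]
By the work of Junnila \cite{Ju}, the martingale $\mu_n$ converges weakly, almost surely, to a non-degenerate measure $\mu=\mu_{\gamma,a}$ (see also Lemma~\ref{lem:mass}). For standard Gaussian coefficients $g$, the limit $\mu_{\gamma,g}$ is a GMC, and $D$ is its dimension.

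By the central limit theorem, $X_n$ is close to a Gaussian field at any fixed number of points. Moreover, every moment of $\mu_n(A)$ is comparable to its Gaussian counterpart, uniformly in $n$ and in the set $A$ (see Appendix~\ref{app}). For the usual Fourier series, Kim and Kriechbaum \cite{KK} and Basu Roy Chowdhury and Ganguly \cite{BG} showed that $\mu_{\gamma,a}$ and $\mu_{\gamma,g}$ can even be coupled to be equivalent, that is, mutually absolutely continuous. One is led to ask: \emph{is the chaos of an asymptotically Gaussian log-correlated field always absolutely continuous with respect to some GMC?}

The answer depends on the temperature. By a \emph{log-correlated GMC} we mean a subcritical GMC on $I$, with any parameter, whose kernel is $\log|x-y|^{-1}$ plus any bounded function.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,\sqrt{2d})$, and assume \eqref{eq:coeff} and \eqref{A1}--\eqref{A3}.
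\begin{enumerate}
\item[(i)] Suppose that $d-\gamma^2/2>\alpha$ and that $a_1$ is not Gaussian. Then, for every log-correlated GMC $M$ and every coupling of $a$ with $M$,
\[
\mu_{\gamma,a}\perp M\qquad\text{almost surely.}
\]
\item[(ii)] Suppose that $d-\gamma^2/2<\alpha$. Then $a$ can be coupled with an i.i.d.\ standard Gaussian sequence $g$ so that
\[
\mu_{\gamma,g}\ll\mu_{\gamma,a}\ll\mu_{\gamma,g}\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

Part (ii) does not use \eqref{A3}, and it covers the whole subcritical range when $\alpha\ge d$. When $\alpha<d$, there is a transition at $\gamma_*:=\sqrt{2(d-\alpha)}$, strictly inside that range. Here are two examples.

The first is the \emph{sparse Fourier series} with a non-integer exponent $\theta>1$,
\begin{equation}\label{eq:sparse}
S_n(t)=\sum_{1\le k^\theta<2^n}\sqrt{\frac\theta k}\,\Big(a_k^{(1)}\cos(k^\theta t)+a_k^{(2)}\sin(k^\theta t)\Big),\qquad t\in[0,1].
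\end{equation}
Here $d=1$, $\alpha=1/\theta$ and $\gamma_*=\sqrt{2-2/\theta}$. The value $\theta=1$ would give the model of \cite{KK,BG} on an arc. The second is the \emph{random wave}
\begin{equation}\label{eq:wave}
S_n(y,t)=\sum_{k\in\mathbb Z^2,\ 1\le|k|<2^n}\frac{a_k^{(1)}\cos(k\cdot y-|k|t)+a_k^{(2)}\sin(k\cdot y-|k|t)}{\sqrt{2\pi}\,|k|}\,,\qquad (y,t)\in[0,1]^3 .
\end{equation}
It solves the wave equation on the two-dimensional torus, and at each time it has the covariance of a truncated free field. Here $d=3$, $\alpha=2$ and $\gamma_*=\sqrt2$. In these two cases, let $M^\star$ be the GMC with parameter $\gamma$ and stationary kernel
\[
K^\star(t)=\int_1^\infty\cos(ut)\frac{\mathrm du}u\,,\qquad\text{respectively}\qquad K^\star(y,t)=\int_1^\infty J_0(u|y|)\cos(ut)\frac{\mathrm du}u\,,
\]
where $J_0$ is the Bessel function. The first kernel is $\log|t|^{-1}$ plus an entire function, and it does not depend on $\theta$.

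\begin{theorem}\label{thm:examples}
Consider \eqref{eq:sparse} or \eqref{eq:wave}, with coefficients satisfying \eqref{eq:coeff}.
\begin{enumerate}
\item[(i)] If $0<\gamma<\gamma_*$ and the coefficients are not Gaussian, then $\mu_{\gamma,a}$ is almost surely singular with respect to every log-correlated GMC, under every coupling.
\item[(ii)] If $\gamma_*<\gamma<\sqrt{2d}$, then $\mu_{\gamma,a}$ and $M^\star$ can be coupled to be almost surely equivalent.
\item[(iii)] For \eqref{eq:sparse} with Gaussian coefficients and $0<\gamma<\gamma_*$, we have $\mu_{\gamma,g}\perp M^\star$ almost surely, under every coupling.
\end{enumerate}
\end{theorem}

\begin{remark}[A purely Gaussian transition]
The kernels of the two GMCs in (iii) differ by a H\"older continuous function (see Section~\ref{sec:examples}). By (ii) and (iii), these two GMCs admit an equivalent coupling for $\gamma>\gamma_*$ and only singular couplings for $\gamma<\gamma_*$.
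\end{remark}

\begin{remark}[Time slices]
At a fixed time, \eqref{eq:wave} is a field with $\alpha=d=2$, so its chaos is equivalent to a coupled GMC for every $\gamma<2$. For $\gamma<\sqrt2$, the non-Gaussian nature of the data is nevertheless recorded in the null sets of the space-time measure.
\end{remark}

\subsection{Background on GMC}
Let $G$ be a centered Gaussian field on $I$ with covariance $\log|x-y|^{-1}+h(x,y)$, where $h$ is bounded and measurable. For $\beta\in(0,\sqrt{2d})$, the associated GMC is
\begin{equation}\label{eq:GMC}
M(\mathrm dx)=e^{\beta G(x)-\frac{\beta^2}2\E[G(x)^2]}\dd x .
\end{equation}
It is defined as a martingale limit, by expanding $G$ in independent Gaussian variables. The theory is due to Kahane \cite{Ka}; see \cite{Sh} for this generality and \cite{RV,Be} for expositions. The measures \eqref{eq:GMC} are the log-correlated GMCs of Theorem~\ref{thm:main}. Replacing $\mathrm dx$ by another deterministic measure would add nothing to part (i), because $\mu$ almost surely gives no mass to a fixed Lebesgue-null set.

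Junnila, Saksman and Webb \cite{JSW} proved that two Gaussian fields whose kernels differ by an element of $H^{d+\ep}_{\mathrm{loc}}$ can be coupled so that, locally, they differ by a H\"older function. This is the standard way to transfer almost sure properties between GMCs. Theorem~\ref{thm:examples}(iii) shows that a H\"older difference of kernels does not even allow a transfer by absolute continuity.

\subsection{Results on non-Gaussian multiplicative chaos}
Junnila \cite{Ju} constructed the subcritical chaos for a class of fields that contains \eqref{eq:field}. Saksman and Webb \cite{SW} showed that the random model of the logarithm of the Riemann zeta function is a Gaussian field plus a smooth function. Hu, Kim and Kriechbaum \cite{HKK} obtained equivalence with GMC for twisted random Euler products, including the critical case.

Closest to this article are \cite{KK} and \cite{BG}, which treat the usual Fourier series. The former proves equivalence with a coupled GMC for $\gamma\in(1,\sqrt2)$, and introduces the idea of coupling the two fields only near their thick points. It also asks which properties of GMC carry over to Junnila's general class. The latter reaches all $\gamma\in(0,\sqrt2)$, using a Skorokhod embedding inspired by Eldan, Mikulincer and Zhai \cite{EMZ} and a spectral bound specific to the Fourier basis. Our proof of part (ii) uses both the thick-point idea and the embedding, but needs no spectral bound.

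All of these comparisons are positive. Caravenna, Sun and Zygouras \cite{CSZ} proved by comparing moments that the critical Stochastic Heat Flow is not \emph{equal} to a GMC, and asked whether it is absolutely continuous with respect to one. Moments cannot rule out absolute continuity, since the density is arbitrary. We do not study that model. To our knowledge, Theorem~\ref{thm:main}(i) gives the first chaos of an asymptotically Gaussian log-correlated field for which absolute continuity is ruled out. It is known that a central limit theorem may fail when the dimension is comparable to the number of summands; see \cite{Zh,BG}. The difficulty here is to derive such an obstruction from the null sets of a measure, when both the coupling and the Gaussian field are arbitrary.

\subsection{Outline of the proof and structure of the paper}
At scale $2^{-n}$, the chaos lives on about $2^{Dn}$ cubes, while $X_n$ has about $2^{\alpha n}$ coefficients. If $D<\alpha$, the chaos observes a low-dimensional projection of the coefficients, which is nearly Gaussian. If $D>\alpha$, it observes enough to resolve individual coefficients.

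For part (i), suppose that $\mu$ and $M$ are not singular. There are three steps.

In the \emph{differentiation step}, we use that $M(Q)/\mu(Q)$ converges as the cube $Q$ shrinks to a common typical point. The logarithm of the mass of a cube determines the field up to a tight error, as in the reconstruction results of \cite{BSS,Vi}. Hence the increment $Y$ of our field over $m$ consecutive scales is within $O(1)$ of a Gaussian field $H$, at most points of a set of positive chaos measure. The error does not grow with $m$.

The \emph{separation step} (Proposition~\ref{prop:sep}) shows that this is impossible for a deterministic measure $\rho$ that is sufficiently spread out. For such $\rho$, the distance from $Y$ to any Gaussian field is at least of order $\sqrt m$. The proof rests on Cram\'er's theorem that a Gaussian law has only Gaussian convolution factors. On the Gaussian side, the exceptional probability is exponentially small in the number of coefficients.

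The chaos, however, is random and may depend on $H$ in any way. In the \emph{quantization step} (Lemma~\ref{lem:quant}), we approximate $\mu_n$ in total variation by one of $e^{CN_n}$ deterministic measures. If the $m$ scales start a large but fixed number of generations after $n$, a union bound over these measures is affordable, and the dependence no longer matters.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, given Proposition~\ref{prop:sep}, which is proved in Section~\ref{sec:sep}. Section~\ref{sec:gen} contains the proof of Theorem~\ref{thm:examples} and some open questions. Moment estimates are proved in Appendix~\ref{app}.

\subsection{Some notation}
The constants $c,C>0$ may change from line to line. They may depend on $\gamma$, on the model, and on the law of $M$. We write $\cD_n$ for the partition of $I$ into dyadic cubes of side $2^{-n}$, and $Q_n(x)$ for the cube containing $x$. For a measure $\nu$, set $\bar\nu_n(x):=2^{dn}\nu(Q_n(x))$. The Wasserstein distances between laws are $W_1$ and $W_2$. If $(\Omega,\cF,\P)$ is the underlying probability space, the rooted measures on $\Omega\times I$ are
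\[
\Q_n:=\mu_n(\mathrm dx)\,\P(\mathrm d\omega)\,,\qquad \Q:=\mu(\mathrm dx)\,\P(\mathrm d\omega)\,,
\]
and $\Q_n[f]$ is the integral of $f$ with respect to $\Q_n$.

\section{Quantization, Gaussian coupling, and proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Thick points and masses of cubes}
Let $(u_k)$ be finitely supported, with $|u_k|\le C\|\phi_k\|_\infty$. By \eqref{eq:coeff},
\begin{equation}\label{eq:laplace}
\log\E\big[e^{\sum_ku_ka_k}\big]=\frac12\sum_ku_k^2+O\Big(\sum_k|u_k|^3\Big).
\end{equation}
The error is bounded, because $\sum_{k\in B_n}\|\phi_k\|_\infty^3\le CN_n^{-1/2}$. In particular, $\cE_n\asymp2^{-\gamma^2n/2}e^{\gamma S_n}$.

For $\ep\in(0,1)$ and $b\ge0$, define the truncated density
\begin{equation}\label{eq:trunc}
w_n(x):=\cE_n(x)\,\one\big\{S_j(x)\le((\gamma+\ep)j+b)\log2\ \text{ for all }j\le n\big\}.
\end{equation}
The next two lemmas are of a standard kind (compare \cite{Be,Ju}) and are proved in Appendix~\ref{app}.

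\begin{lemma}\label{lem:thick}
The following hold for all $n\ge0$.
\begin{enumerate}
\item[(a)] $\E[\cE_n(x)-w_n(x)]\le C_\ep2^{-\ep b}$ for all $x\in I$.
\item[(b)] For $x_1,\dots,x_k\in I$ and $d_i:=\min_{l<i}|x_i-x_l|$,
\[
\E\Big[\prod_{i=1}^kw_n(x_i)\Big]\le C_k2^{k\gamma b}\prod_{i=2}^k\min\{2^n,d_i^{-1}\}^{\gamma^2/2+\gamma\ep}.
\]
\item[(c)] If $|x-z|\le\sqrt d\,2^{-n}$, the event $T:=\{S_n(z)\ge(\gamma-\ep)n\log2\}$ satisfies
\[
\P(T)\le C2^{-(\gamma^2/2-\gamma\ep)n}\,,\qquad \E[\cE_n(x)\one_{T^c}]\le C2^{-\ep^2n/2}.
\]
\end{enumerate}
\end{lemma}

Let $M$ be as in \eqref{eq:GMC}, and let $G_Q$ be the average of $G$ over a cube $Q$. Set
\[
G_j(x):=\beta G_{Q_j(x)}-\tfrac{\beta^2}2j\log2\,,\qquad Z_j:=\log\bar\mu_j-\log\cE_j\,,\qquad Z_j':=\log\bar M_j-G_j\,.
\]
Here $\bar\mu_j$ is formed from the limit measure $\mu$.

\begin{lemma}\label{lem:mass}
The martingale $\mu_n(I)$ is bounded in $L^p$ for some $p>1$. Moreover, for all $0\le n\le j$, $m\ge1$ and $x\in I$,
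\begin{gather}
\E\big[\cE_n(x)\big(e^{Z_j(x)}+e^{-2Z_j(x)}\big)\big]\le C\,,\label{eq:Z}\\
\E\big[\bar M_n(x)Z_j'(x)^4\big]\le C\,,\qquad \E\big[(G_{j+m}(x)-G_j(x))^2\big]\le Cm^2 .\label{eq:Zprime}
\end{gather}
\end{lemma}

\subsection{Quantization and separation}
We first show that $\mu_n$ carries only $O(N_n)$ bits of information, up to a small error in total variation.

\begin{lemma}\label{lem:quant}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. For each $n$, there is a countable partition $\cA$ of $\Omega$, determined by the coefficients in $B_1\cup\dots\cup B_n$ and of Shannon entropy at most $C_\eta N_n$, such that
\[
\E\int_I\big|\cE_n-\E[\cE_n\mid\cA]\big|\dd x\le\eta .
\]
\end{lemma}

\begin{proof}
Fix $h\in(0,1)$ and set $h_j:=h2^{j-n}$. Let $\cA$ be generated by the integers $\hat a_k:=\lfloor a_k/h_j\rfloor$, for $k\in B_j$ and $j\le n$. Since $\E|\hat a_k|\le2/h_j$, the entropy of $\hat a_k$ is at most $C+\log(1/h_j)$. The entropy of $\cA$ is therefore at most
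\[
C\sum_{j\le n}N_j\big(1+\log(1/h)+n-j\big)\le C_hN_n .
\]
Fix $x$, and write $\cE_n(x)=\prod_kL_k$, where $L_k$ is $e^{\gamma a_k\phi_k(x)}$ divided by its mean. Then $\hat\cE:=\E[\cE_n(x)\mid\cA]$ equals $\prod_k\hat L_k$, with $\hat L_k:=\E[L_k\mid\hat a_k]$. For $k\in B_j$ we have $|L_k/\hat L_k-1|\le Ch_jN_j^{-1/2}$, so that
\[
\E[L_k^2/\hat L_k]=1+\E\big[\hat L_k(L_k/\hat L_k-1)^2\big]\le1+Ch_j^2/N_j .
\]
By Cauchy--Schwarz and independence,
\[
\big(\E|\cE_n(x)-\hat\cE|\big)^2\le\E\big[(\cE_n(x)-\hat\cE)^2/\hat\cE\big]=\prod_k\E[L_k^2/\hat L_k]-1\le e^{Ch^2}-1 .
\]
It remains to take $h$ small.
\end{proof}

Call an absolutely continuous measure $\rho$ on $I$ \emph{$(A,\ell,m)$-regular} if
\begin{equation}\label{eq:regular}
A^{-1}\le\rho(I)\le A\qquad\text{and}\qquad\sum_{j=\ell+1}^{\ell+m}N_j\iint K_j^2\dd\rho\dd\rho\le Am .
\end{equation}
The next proposition is the main input for part (i). It involves only the marginal laws of the two fields, and so it applies to every coupling.

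\begin{proposition}\label{prop:sep}
Suppose that $a_1$ is not Gaussian. For every $A\ge1$ there are $c_1>0$ and $m_1\in\N$ such that, for all $m\ge m_1$ and $V>0$, there are $R\ge1$, $c_2>0$ and a sequence $\delta_\ell\to0$ with the following property.

Let $\ell$ be sufficiently large, let $\rho$ be a deterministic $(A,\ell,m)$-regular measure, and set $Y:=S_{\ell+m}-S_\ell$. Let $H$ be a Gaussian field, not necessarily centered, with values in a finite-dimensional space of bounded functions and with $\sup_x\E[H(x)^2]\le V$. Then there are Borel sets $\mathcal Y,\mathcal H\subset L^2(\rho)$ such that
\[
\P(Y\notin\mathcal Y)\le\delta_\ell\,,\qquad\P(H\notin\mathcal H)\le e^{-c_2N_\ell}\,,
\]
and
\[
\int\min\{|y-h|,R\}^2\dd\rho\ge c_1m\qquad\text{for all }y\in\mathcal Y,\ h\in\mathcal H .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:proof-i}
Suppose that, under some coupling, $\mu$ and $M$ fail to be singular with positive probability. Set $r_j:=\log(\bar M_j/\bar\mu_j)$. By differentiation of measures, $r_j$ converges $\Q$-almost surely to some $r_\infty\in[-\infty,\infty)$, and $e^{r_\infty}$ is the density of the absolutely continuous part of $M$ with respect to $\mu$. Hence there is $L<\infty$ such that
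\[
E:=\{|r_\infty|<L\}\qquad\text{satisfies}\qquad p_0:=\Q(E)>0 .
\]
Since $D>\alpha$, we can fix $\ep$ with
\[
s:=\gamma^2/2+\gamma\ep<d-\alpha .
\]
By Lemma~\ref{lem:thick}(a), we can then fix $b$ with $\E\int(\cE_n-w_n)\dd x\le p_0/8$ for all $n$.

For now, let $m,m_0\in\N$ and $R\ge1$ be arbitrary. Given $n$, set $\ell:=n+m_0$ and
\[
Y:=S_{\ell+m}-S_\ell\,,\qquad H:=\gamma^{-1}(G_{\ell+m}-G_\ell)+\tfrac\gamma2m\log2\,,\qquad\Delta:=\min\{|Y-H|,R\}^2 .
\]
In this proof, $C$ may depend on $L$, $p_0$, $\ep$ and $b$, but \emph{not} on $m$, $m_0$, $R$ or $n$.

\smallskip
\emph{Step 1: differentiation.} We claim that there are $n_0\in\N$ and $F\in\cF\otimes\sigma(\cD_{n_0})$, depending on $m,m_0,R$, such that for all large $n$,
\begin{equation}\label{eq:step1}
\Q_n(F)\ge3p_0/4\qquad\text{and}\qquad\Q_n[\Delta\one_F]\le C .
\end{equation}
Let $\zeta\in(0,p_0/8)$. The $\sigma$-algebras $\cF\otimes\sigma(\cD_{n_0})$ increase and generate the product $\sigma$-algebra, so we can choose $n_0$ and $F$ with $\Q(F\triangle E)\le\zeta$. Since $\mu_n(Q)\to\mu(Q)$ in $L^1$ for each $Q\in\cD_{n_0}$, we have $\Q_n(F)\to\Q(F)$. This gives the first bound.

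For the second, consider the bad set
\[
F_n':=F\cap\Big\{\max_{n\le j\le\ell+m}|r_j|\ge L\Big\}.
\]
Every point of $E$ lies outside $F_n'$ for large $n$, so $\limsup_n\Q(F_n')\le\zeta$. The set $F'_n$ belongs to $\cF\otimes\sigma(\cD_{\ell+m})$, so $\Q(F'_n)=\E\int\one_{F'_n}\bar\mu_{\ell+m}\dd x$. By two applications of Cauchy--Schwarz, together with \eqref{eq:laplace} and \eqref{eq:Z},
\[
\Q_n(F_n')^2\le\Q(F_n')\;\Q_n\Big[\frac{\cE_n}{\cE_{\ell+m}}e^{-Z_{\ell+m}}\Big]\le C_{m,m_0}\,\Q(F_n') .
\]
Choose $\zeta$ so small that $R^2\,\Q_n(F_n')\le1$ for all large $n$.

Next, the definitions give
\[
r_{\ell+m}-r_\ell=\gamma(H-Y)+(Z'_{\ell+m}-Z_{\ell+m})-(Z'_\ell-Z_\ell)+O(1).
\]
On $F\setminus F_n'$ the left-hand side is at most $2L$ in absolute value. By \eqref{eq:Z}, $\Q_n[Z_j^2]\le C$ for $j\ge n$. On $F\setminus F_n'$ we also have $\bar\mu_n\le e^L\bar M_n$. Thus Cauchy--Schwarz, \eqref{eq:Z} and \eqref{eq:Zprime} give, for $j\ge n$,
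\[
\Q_n\big[(Z_j')^2\one_{F\setminus F_n'}\big]^2\le e^L\,\E\Big[\int_I(Z_j')^4\bar M_n\dd x\Big]\;\Q_n\big[e^{-Z_n}\big]\le C .
\]
Hence $\Q_n[(Y-H)^2\one_{F\setminus F_n'}]\le C$, and \eqref{eq:step1} follows.

\smallskip
\emph{Step 2: quantization.} Let $\cA$ be given by Lemma~\ref{lem:quant} with $\eta:=\min\{R^{-2},p_0/8\}$, and define the random measure
\[
\rho(\mathrm dx):=\one_F\,\E[w_n(x)\mid\cA]\dd x .
\]
By \eqref{eq:step1}, Lemma~\ref{lem:quant} and the choice of $b$,
\begin{equation}\label{eq:rho1}
\E[\rho(I)]\ge p_0/2\,,\qquad\E\int\Delta\dd\rho\le\Q_n[\Delta\one_F]+R^2\eta\le C .
\end{equation}
Let $\Theta$ be a bounded deterministic kernel that is both nonnegative and positive semi-definite. Dropping $\one_F$, and then using Jensen's inequality and Lemma~\ref{lem:thick}(b), we get
\begin{equation}\label{eq:energy}
\E\iint\Theta\dd\rho\dd\rho\le\iint\Theta(x,y)\,\E[w_n(x)w_n(y)]\dd x\dd y\le C\iint\frac{\Theta(x,y)}{|x-y|^{s}}\dd x\dd y .
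\end{equation}
We apply this to $\Theta=1$ and to $\Theta=K_j^2$, which is positive semi-definite by the Schur product theorem. Splitting into dyadic annuli and using \eqref{A3} yields
\begin{equation}\label{eq:rho2}
\E[\rho(I)^2]\le C\,,\qquad N_j\,\E\iint K_j^2\dd\rho\dd\rho\le C\sum_{i\ge0}2^{-i(d-\alpha-s)}\le C .
\end{equation}
By the Paley--Zygmund and Markov inequalities, \eqref{eq:rho1} and \eqref{eq:rho2} give constants $A\ge1$ and $p_1>0$, \emph{independent of $m$, $m_0$ and $R$}, such that for all large $n$,
\begin{equation}\label{eq:contra}
\P\Big(\rho\text{ is $(A,\ell,m)$-regular and }\int\Delta\dd\rho\le A\Big)\ge2p_1 .
\end{equation}

\smallskip
\emph{Step 3: separation.} We now choose the parameters. Take $c_1$ and $m_1$ from Proposition~\ref{prop:sep} for this $A$, and fix $m\ge m_1$ with $c_1m>A$. By \eqref{eq:Zprime}, the proposition applies to $H$ with $V=Cm^2$, and it provides $R$ and $c_2$. This determines $\eta$. Finally, fix $m_0$ with
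\[
c_22^{\alpha m_0}\ge2C_\eta/p_1 .
\]

Call an atom of $\cA$ \emph{typical} if its probability is at least $\exp(-C_\eta N_n/p_1)$. There are at most $\exp(C_\eta N_n/p_1)$ typical atoms. By the entropy bound and Markov's inequality, the other atoms have total probability at most $p_1$.

The measure $\rho$ is determined by the atom of $\cA$ and by the section $F_\omega\subset I$. This section takes at most $n_1:=2^{|\cD_{n_0}|}$ values, and $n_1$ does not depend on $n$. Apply Proposition~\ref{prop:sep} to each regular measure that arises from a typical atom and one of these values. The probability that $H$ lies outside at least one of the resulting sets $\mathcal H$ is at most
\[
n_1\exp\big(C_\eta N_n/p_1-c_2N_\ell\big)\le n_1\exp(-C_\eta N_n/p_1)\longrightarrow0 .
\]
Since $Y$ is independent of $\cA$, the probability that $Y$ lies outside at least one of the sets $\mathcal Y$ attached to the realized atom is at most $n_1\delta_\ell\to0$.

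Therefore, outside an event of probability $p_1+o(1)$, regularity of $\rho$ implies $\int\Delta\dd\rho\ge c_1m>A$. This contradicts \eqref{eq:contra}. \qed

\subsection{Coupling with Gaussian fields, and proof of Theorem \ref{thm:main}(ii)}
We prove a more general statement, in which the Gaussian field may have a different covariance. Let $(X_n')$ be independent, centered, continuous Gaussian fields. Assume that their covariances $K_n'$ satisfy \eqref{A2} and that
\begin{equation}\label{eq:lip}
\E\big[(X_n'(x)-X_n'(y))^2\big]\le C4^n|x-y|^2 .
\end{equation}
By \eqref{A1}, the same bound holds for $X_n$. We write $S_n'$, $\cE_n'$, $w'_n$, $\mu'$ and $\Q'$ for the associated objects. Lemma~\ref{lem:thick} and the first assertion of Lemma~\ref{lem:mass} hold for them, with the same proofs.

\begin{proposition}\label{prop:coupling}
Suppose that $D<\alpha$ and that, for some $\delta>0$,
\begin{equation}\label{eq:close}
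\sup_{y,z\in I}\int_I\frac{(K_n-K_n')(x,y)^2}{|x-z|^{\gamma^2/2}}\dd x\le C2^{-(D+\delta)n}.
\end{equation}
Then $(X_n)$ and $(X_n')$ can be coupled so that $\mu$ and $\mu'$ are almost surely equivalent.
\end{proposition}

Theorem~\ref{thm:main}(ii) is the case $K_n'=K_n$: once the fields are coupled, we sample $a$ and $g$ from their conditional laws given the fields.

The following lemma uses the embedding method of \cite{EMZ,BG}.

\begin{lemma}\label{lem:clt}
Let $(v_k)$ be finitely many vectors in a Euclidean space of dimension $q$, and set $\Sigma:=\sum_kv_k\otimes v_k$. For every covariance operator $\Sigma'$,
\[
W_2\Big(\sum_ka_kv_k,\ N(0,\Sigma')\Big)^2\le C\sqrt q\,\Big(\sum_k\|v_k\|^4+\|\Sigma-\Sigma'\|_\HS^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Skorokhod embedding, write $a_k=\mathsf B_k(\tau_k)$, where the pairs $(\mathsf B_k,\tau_k)$ of Brownian motions and stopping times are i.i.d.\ and $\E[\tau_k]=1$. By the Burkholder--Davis--Gundy inequality, $\E[\tau_k^3]\le C\,\E[a_k^6]$. So $u(t):=\P(\tau_1>t)$ satisfies $\int_0^\infty u=1$ and $\int_0^\infty\sqrt u<\infty$.

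The martingale $\sum_k\mathsf B_k(t\wedge\tau_k)v_k$ has covariance rate $\Sigma_t:=\sum_k\one_{\{t<\tau_k\}}v_k\otimes v_k$. On an extended space, its terminal value is therefore $\int_0^\infty\Sigma_t^{1/2}\dd\mathsf B_t$ for a $q$-dimensional Brownian motion $\mathsf B$. The vector $\int_0^\infty(u(t)\Sigma')^{1/2}\dd\mathsf B_t$ has law $N(0,\Sigma')$.

The Powers--St\o rmer inequality \cite{PS} states that $\|P_1^{1/2}-P_2^{1/2}\|_\HS^2\le\tr|P_1-P_2|$ for positive semi-definite $P_1,P_2$. The right-hand side is at most $\sqrt q\,\|P_1-P_2\|_\HS$. By It\^o's isometry, the mean squared distance between our two vectors is thus at most $\sqrt q\int_0^\infty\E\|\Sigma_t-u(t)\Sigma'\|_\HS\dd t$. Finally, by independence,
\[
\E\|\Sigma_t-u(t)\Sigma'\|_\HS^2\le u(t)\sum_k\|v_k\|^4+u(t)^2\|\Sigma-\Sigma'\|_\HS^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
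Decrease $\delta$ so that $D+\delta\le\alpha$. Then \eqref{eq:close} remains true with its numerator replaced by
\[
\Theta_n:=(K_{n+1}-K_{n+1}')^2+N_n^{-1}.
\]
Let $\ep>0$ be small. Below, the constant implicit in $O(\ep)$ depends only on $d$, while $c$ and $C$ may depend on $\ep$.

\smallskip
\emph{Step 1: construction.} Suppose that $(X_j,X_j')_{j\le n}$ have been constructed, and let $\cF_n$ be the $\sigma$-algebra they generate. Define $w_n$ and $w_n'$ by \eqref{eq:trunc} with $b=\ep n$. Let $\Lambda_n$ be the set of cubes of $\cD_{\lceil(1+\ep)n\rceil}$ at whose center $\max\{S_n,S_n'\}\ge(\gamma-\ep)n\log2$. Let $\rho_n$ be the restriction of $(w_n+w_n')\dd x$ to the union of these cubes. By Lemma~\ref{lem:thick}(a) and (c),
\begin{equation}\label{eq:few}
\E|\Lambda_n|\le C2^{(D+O(\ep))n}\,,\qquad\E\big[(\mu_n+\mu_n'-\rho_n)(I)\big]\le C2^{-\ep^2n/2}.
\end{equation}

Condition on $\cF_n$, and let $\Pi$ be the orthogonal projection of $L^2(\rho_n)$ onto the functions that are constant on each cube of $\Lambda_n$. Its rank is at most $|\Lambda_n|$. Comparing with the values at the centers and using \eqref{eq:lip}, we see that $X_{n+1}$ and $X_{n+1}'$ are within mean squared distance $C4^{-\ep n}\rho_n(I)$ of their projections. Moreover, $\sum_{k\in B_{n+1}}\|\Pi\phi_k\|^4\le C\rho_n(I)^2/N_n$, and $\Pi$ does not increase Hilbert--Schmidt norms.

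We couple the projections by Lemma~\ref{lem:clt}, and sample the full fields given their projections. Conditionally on $\cF_n$, the fields $X_{n+1}$ and $X'_{n+1}$ then have the correct marginal laws, and
\begin{multline}\label{eq:cost}
\E\Big[\int(X_{n+1}-X_{n+1}')^2\dd\rho_n\,\Big|\,\cF_n\Big]\\
\le2^{-n}+C4^{-\ep n}\rho_n(I)+C\Big(|\Lambda_n|\iint\Theta_n\dd\rho_n\dd\rho_n\Big)^{1/2}.
\end{multline}
The term $2^{-n}$ allows a measurable choice: we take the first coupling satisfying \eqref{eq:cost} in a fixed countable $W_2$-dense set of couplings of the two laws on $C(I)$.

\smallskip
\emph{Step 2: the cost is exponentially small.} Let $k:=\lceil1/\ep\rceil$. Expand the $k$-th moment of $\int\Theta_n(x,y)w_n(x)\dd x$, and apply Lemma~\ref{lem:thick}(b) together with
\[
\min\{2^n,d_i^{-1}\}^{\gamma^2/2+\gamma\ep}\le2^{\gamma\ep n}\sum_{l<i}|x_i-x_l|^{-\gamma^2/2}.
\]
Then integrate over $x_k,\dots,x_1$ in turn, using \eqref{eq:close}. Doing the same for $w_n'$, we find, uniformly in $y$,
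\[
\Big\|\int_I\Theta_n(x,y)(w_n+w_n')(x)\dd x\Big\|_{L^k(\P)}\le C2^{(-D-\delta+O(\ep))n}.
\]
The variable $(w_n+w_n')(y)$ has mean at most $2$ and is bounded by $C2^{\gamma(\gamma+2)n}$. Its norm in $L^{k/(k-1)}(\P)$ is therefore at most $C2^{O(\ep)n}$. By H\"older's inequality,
\[
\E\iint\Theta_n\dd\rho_n\dd\rho_n\le C2^{(-D-\delta+O(\ep))n}.
\]
Note that no information on the joint law of $w_n$ and $w_n'$ was needed.

By Cauchy--Schwarz and \eqref{eq:few}, the last term of \eqref{eq:cost} has mean at most $C2^{(-\delta/2+O(\ep))n}$. Fix $\ep$ so that this exponent is negative. The conditional second moments of $X_{n+1}(x)$ and $X'_{n+1}(x)$ are bounded, so the second estimate in \eqref{eq:few} controls the mass not included in $\rho_n$. We conclude that
\begin{equation}\label{eq:summable}
\E\int_I(X_{n+1}-X_{n+1}')^2(\cE_n+\cE_n')\dd x\le C2^{-cn}.
\end{equation}

\smallskip
\emph{Step 3: equivalence.} By construction, $(X_j)_{j>n}$ is independent of $\cF_n$, and so is $(X'_j)_{j>n}$. By uniform integrability, the restrictions of $\Q$ and $\Q'$ to $\cF_n\otimes\mathcal B(I)$ have densities $\cE_n$ and $\cE_n'$ with respect to $\P\otimes\mathrm dx$. By \eqref{eq:laplace},
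\begin{equation}\label{eq:LR}
\log\frac{\cE_n'(x)}{\cE_n(x)}=\sum_{j\le n}\Big(\gamma(X_j'-X_j)(x)+\frac{\gamma^2}2(K_j-K_j')(x,x)+O(N_j^{-1/2})\Big).
\end{equation}
The ratios $\cE_{n+1}/\cE_n$ and $\cE'_{n+1}/\cE'_n$ have bounded conditional second moments. Thus Cauchy--Schwarz and \eqref{eq:summable} give $(\Q+\Q')\big[|X_{n+1}-X_{n+1}'|\big]\le C2^{-cn}$. In the same way,
\[
\int_I\big|(K_{n+1}-K_{n+1}')(x,x)\big|\dd x=\int_I\Big|\E\big[\big(X_{n+1}^2-(X_{n+1}')^2\big)\cE_n\big]\Big|\dd x\le C2^{-cn},
\]
and $x$ is uniformly distributed under both $\Q$ and $\Q'$.

So \eqref{eq:LR} converges to a finite limit almost surely under both measures. Two probability measures whose likelihood ratio along a generating filtration converges in $(0,\infty)$, almost surely under both, are equivalent, with the limit as density \cite[Theorem~4.3.5]{Du}. Hence $\Q'=f\,\Q$ for some $f$ with values in $(0,\infty)$. Disintegrating over $\omega$ gives $\mu'=f(\omega,\cdot)\,\mu$ almost surely.
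\end{proof}

\section{Proof of Proposition \ref{prop:sep}}\label{sec:sep}
After replacing $A$ by $A^3$, we may assume that $\rho$ is a probability measure. Norms and inner products in this section are those of $L^2(\rho)$.

We will choose a number $R\ge4$, a finite-dimensional subspace $U$, and a finite set $\cN$ of functions bounded by $R/2$. Let $P$ be the orthogonal projection onto $U^\perp$, let $\psi(t):=\max\{-R/2,\min\{t,R/2\}\}$, and set
\[
\Phi_1(v):=\big\|(|v|-R/4)_+\big\|\,,\qquad\Phi_2(v):=\max_{f\in\cN}|\langle v,f\rangle| .
\]
Both functionals are $R$-Lipschitz. The subspace $U$ will contain the directions in which $Y$ or $H$ fluctuates too much to concentrate. We will arrange the following, for $m\ge m_1$ and $\ell$ large.
\begin{enumerate}
\item[(A)] $W_1(PY,PH)\ge c_0\sqrt m$, where $c_0>0$ depends on $A$ but not on $m$ or $V$.
\item[(B)] Every function $\psi\circ u$ with $u\in U$ is within distance $1$ of $\cN$. Moreover, $\E[\Phi_i(PY)]\le\frac12$ and $\E[\Phi_i(PH)]\le\frac12$ for $i=1,2$.
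\item[(C)] For every $R$-Lipschitz functional $\Phi$,
\begin{gather*}
\P\big(|\Phi(PY)-\E[\Phi(PY)]|>\tfrac12\big)\le\tfrac13\delta_\ell\,,\\
\P\big(|\Phi(PH)-\E[\Phi(PH)]|>\tfrac12\big)\le\tfrac13e^{-c_2N_\ell}.
\end{gather*}
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:sep} given (A)--(C)]
By (A) and Kantorovich--Rubinstein duality, there is a $1$-Lipschitz functional $\Phi_3$ with $\E[\Phi_3(PY)]-\E[\Phi_3(PH)]\ge c_0\sqrt m$. Let $\mathcal Y$ be the set of $y$ with $|\Phi_i(Py)-\E[\Phi_i(PY)]|\le\frac12$ for $i=1,2,3$, and define $\mathcal H$ likewise. The probability bounds follow from (C).

Take $y\in\mathcal Y$ and $h\in\mathcal H$, and set $\sigma:=\|\min\{|y-h|,R\}\|$. Write $y-h=v-u$ with $v:=Py-Ph$ and $u\in U$. Using $\Phi_3$, we get $\|v\|\ge c_0\sqrt m-1$.

On the other hand, $|\psi(v)-\psi(u)|\le\min\{|y-h|,R\}$ pointwise, and
\[
\|v-\psi(v)\|\le\Phi_1(Py)+\Phi_1(Ph)\le2 .
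\]
By (B), some $f\in\cN$ thus satisfies $\|v-f\|\le\sigma+3$. Since $|\langle v,f\rangle|\le\Phi_2(Py)+\Phi_2(Ph)\le2$,
\[
\|v\|^2\le\|v-f\|^2+2\langle v,f\rangle\le(\sigma+3)^2+4 .
\]
Hence $\sigma\ge c_0\sqrt m-6$, which is at least $c_0\sqrt m/2$ when $m_1$ is large.
\end{proof}

\subsection{Proof of (A): the distance to Gaussian fields}\label{sec:A}
We show that there is $\kappa=\kappa(A)\in(0,1)$ such that (A) holds for \emph{every} subspace $U$ of dimension at most $\kappa N_\ell$. In this subsection, constants depend on $A$ but not on $m$ or $V$.

Let $\Sigma_j:=\sum_{k\in B_j}\phi_k\otimes\phi_k$ be the covariance operator of $X_j$ on $L^2(\rho)$. By \eqref{A1}, \eqref{A2} and \eqref{eq:regular}, with sums over $\ell<j\le\ell+m$,
\[
\tr\Sigma_j\le C\,,\qquad\sum_j\tr\Sigma_j=m\log2+O(1)\,,\qquad\sum_jN_j\|\Sigma_j\|_\HS^2\le Am .
\]
Since $\log2>\frac12$, there is $\kappa\in(0,1)$ such that, for $m\ge m_1$, at least $cm$ indices $j$ satisfy
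\[
\tr\Sigma_j\ge\tfrac12\qquad\text{and}\qquad\kappa N_j\|\Sigma_j\|_\HS^2\le\tfrac1{16}.
\]
Call these indices \emph{good}. If $j$ is good and $\mathcal V$ is a subspace of dimension at most $\kappa N_j$, then
\[
\sum_{k\in B_j}\operatorname{dist}(\phi_k,\mathcal V)^2\ge\tr\Sigma_j-\sqrt{\dim\mathcal V}\,\|\Sigma_j\|_\HS\ge\tfrac14 .
\]
As $|B_j|\le CN_j$, there are $k\in B_j$ and a unit vector $u\perp\mathcal V$ with
\begin{equation}\label{eq:lead}
\langle\phi_k,u\rangle\ge b_0N_j^{-1/2},
\end{equation}
where $b_0>0$ is a constant.

Start from $\mathcal V=U$ and go through the good indices in increasing order. At index $j$, add vectors $u$ satisfying \eqref{eq:lead} to $\mathcal V$, one at a time, until $\dim\mathcal V=\lfloor\kappa N_j\rfloor$. This adds at least $\kappa(N_j-N_{j-1})-1$ and at most $\kappa N_j$ vectors. Give each of them the weight $\omega_u:=N_j^{-1}$. For $\ell$ large, we obtain an orthonormal family in $U^\perp$ with
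\[
cm\le\sum_u\omega_u\le m .
\]
Set $\xi_u:=\omega_u^{-1/2}\langle Y,u\rangle$ and $\zeta_u:=\omega_u^{-1/2}\langle H,u\rangle$. Under any coupling, the Cauchy--Schwarz and Bessel inequalities give $\sum_u\omega_u|\xi_u-\zeta_u|\le\sqrt m\,\|PY-PH\|$. Therefore
\begin{equation}\label{eq:bessel}
\sqrt m\;W_1(PY,PH)\ge\sum_u\omega_uW_1(\xi_u,\zeta_u).
\end{equation}
Moreover, $\sum_u\omega_u\E[\xi_u^2]\le\E\|Y\|^2\le Cm$. So, for a large constant $b_1$, the vectors with $\E[\xi_u^2]\le b_1$ have total weight at least $cm$.

By \eqref{eq:lead}, each such $\xi_u$ is distributed as $ta_1+\xi'$, where $t\ge b_0$, the variable $\xi'$ is centered and independent of $a_1$, and $t^2+\E[(\xi')^2]\le b_1$. We claim that such laws are at $W_1$-distance at least $c$ from all Gaussian laws, including point masses.

If not, then by tightness some sequence of them converges weakly to the law of $t_\infty a_1+\xi_\infty'$, with $t_\infty\ge b_0$ and independent summands, and this limit is also a weak limit of Gaussian laws. It is thus Gaussian. Cram\'er's theorem \cite{Cr} states that if a sum of two independent variables is Gaussian, then so is each summand. Hence $a_1$ is Gaussian, a contradiction.

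Since each $\zeta_u$ is Gaussian, the right-hand side of \eqref{eq:bessel} is at least $cm$. This proves (A). \qed

\subsection{Proof of (B): choice of the subspace}
From now on, constants with a subscript may depend on $A$, $m$ and $V$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\E[Y\otimes Y+H\otimes H]$, with orthonormal eigenfunctions $e_i$. With $V':=V+Cm$, we have
\begin{equation}\label{eq:diag}
\sum_i\lambda_ie_i(x)^2=\E[Y(x)^2+H(x)^2]\le V'\qquad\text{for $\rho$-almost every }x ,
\end{equation}
and so $\sum_i\lambda_i\le V'$.

Let $\ep\in(0,1)$, to be fixed below. Since the harmonic series diverges, there is $c_\ep>0$ such that, for all large $\ell$, some integer $q$ satisfies
\begin{equation}\label{eq:q}
c_\ep N_\ell\le q\le\kappa N_\ell\qquad\text{and}\qquad\lambda_q\le\ep/q .
\end{equation}
Let $U:=\operatorname{span}(e_1,\dots,e_q)$. Then
\begin{equation}\label{eq:op}
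\E\big[\langle PY,f\rangle^2+\langle PH,f\rangle^2\big]\le\frac\ep q\|f\|^2\qquad\text{for all }f .
\end{equation}

By \eqref{eq:diag}, $\E[PY(x)^2+PH(x)^2]=\sum_{i>q}\lambda_ie_i(x)^2\le V'$. The variable $PY(x)$ is a linear form in $a$, and $PH(x)$ is Gaussian, so both have fourth moment at most $C(V')^2$. Since $(|t|-R/4)_+^2\le16t^4/R^2$, we can fix $R\ge4$, \emph{independently of $\ep$}, so that the bounds on $\Phi_1$ in (B) hold.

A $q$-dimensional space of functions is a VC-subgraph class of index at most $q+2$, and composing with the monotone function $\psi$ preserves this. For such a class, bounded by $R/2$, the covering number at radius $1$ in $L^2$ of any probability measure is at most $R^{Cq}$. For these facts, see \cite[Lemmas 2.6.15 and 2.6.18, Theorem 2.6.7]{VW}. So there is a $1$-net $\cN$ of $\psi\circ U$, contained in $\psi\circ U$, with $\log|\cN|\le Cq\log R$.

By \eqref{eq:op} and the bound on the expected maximum of finitely many Gaussian variables,
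\[
\E[\Phi_2(PH)]\le CR\sqrt{\ep\log R}.
\]
For $Y$, write $a_k=a_k'+a_k''$, where $a_k'$ is the centered version of $a_k\one_{\{|a_k|\le T\}}$, and split $Y=Y'+Y''$ accordingly. By \eqref{eq:op}, $\sum_k\langle P\phi_k,f\rangle^2\le R^2\ep/q$ for $f\in\cN$, where $k$ runs over the indices appearing in $Y$. We apply Hoeffding's inequality to $Y'$, and use $\Phi_2(PY'')\le R\|Y''\|$ for the remainder. This gives
\[
\E[\Phi_2(PY)]\le CTR\sqrt{\ep\log R}+R\sqrt{V'\Var(a_1'')}.
\]
Choosing first $T$ large and then $\ep$ small proves (B). \qed

\subsection{Proof of (C): concentration}
We use the Gaussian concentration and bounded differences inequalities; see \cite{BLM}. By \eqref{eq:op}, $\Phi(PH)$ is a function of a standard Gaussian vector with Lipschitz constant at most $R/\sqrt q$. It therefore deviates from its mean by more than $\frac12$ with probability at most $2e^{-q/(8R^2)}$. By \eqref{eq:q}, this proves the second bound.

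Likewise, $\Phi(PY)$ is a function of $O(N_\ell)$ coefficients, with Euclidean Lipschitz constant $O(N_\ell^{-1/2})$. By \eqref{eq:coeff}, with probability $1-o(1)$ the vector of these coefficients lies in the cube $\mathcal C:=\{\max_k|a_k|\le\log N_\ell\}$. Let $\mathfrak m$ be a median of $\Phi(PY)$. For large $\ell$, the set $\mathcal C\cap\{\Phi(PY)\le\mathfrak m\}$ has probability at least $\frac13$.

Apply the bounded differences inequality to the Hamming distance from this set. With probability $1-o(1)$, the coefficient vector lies in $\mathcal C$ and differs from a point of the set in at most $N_\ell^{2/3}$ coordinates. The Euclidean distance between the two is then at most $2N_\ell^{1/3}\log N_\ell$, and so $\Phi(PY)\le\mathfrak m+o(1)$. The lower bound is symmetric.

Thus $\Phi(PY)-\mathfrak m\to0$ in probability, uniformly in $\rho$, $H$ and $\Phi$. Since $\E[(\Phi(PY)-\Phi(0))^2]\le R^2V'$, we also have $\E[\Phi(PY)]-\mathfrak m\to0$ uniformly. This proves the first bound. \qed

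\section{Applications and Open Questions}\label{sec:gen}

\subsection{Sparse Fourier series and random waves}\label{sec:examples}
We prove Theorem~\ref{thm:examples}(i) and (ii). In both models, the block $B_n$ consists of the terms of $S_n-S_{n-1}$, and \eqref{A1} is immediate. The kernels are stationary, so we write them as functions of the difference of the two points.

Let $K_n^\star$ be the part of the integral defining $K^\star$ over $2^{n-1}\le u<2^n$. It is the covariance of a smooth Gaussian field satisfying \eqref{eq:lip}. Moreover,
\begin{equation}\label{eq:star}
|K_n^\star(z)-\log2|\le C2^n|z|\,,\qquad|K_n^\star(z)|\le C(2^n|z|)^{-1/2}.
\end{equation}
For the sparse series, the second bound follows by integration by parts. For the wave, with $z=(y,t)$, it follows from $|J_0(v)|\le Cv^{-1/2}$ when $|y|\ge|t|/2$. When $|y|<|t|/2$, write $J_0(v)$ as the average of $\cos(v\cos\varphi)$ over $\varphi$ and integrate by parts in $u$. By \eqref{eq:star}, the kernels $K_n^\star$ satisfy \eqref{A2}.

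In view of Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:coupling}, three things remain to be checked: that $\|K_n-K_n^\star\|_\infty$ decays exponentially, which gives \eqref{A2} for $K_n$; that \eqref{A3} holds; and that \eqref{eq:close} holds with $K'_n=K_n^\star$ when $D<\alpha$.

We use the following classical estimate \cite[Lemma~4.8]{Ti}. If $f'$ is monotone and $|f'|\le\pi$ on an interval $J$, then
\begin{equation}\label{eq:vdc}
\sum_{k\in J}e^{if(k)}=\int_Je^{if(v)}\dd v+O(1).
\end{equation}

\emph{The sparse series.} With $N:=N_n=2^{n/\theta}$, we have
\[
K_n(t)=\theta\sum_{N_{n-1}\le k<N}\frac{\cos(k^\theta t)}k\,,\qquad K_n^\star(t)=\theta\int_{N_{n-1}}^{N}\frac{\cos(v^\theta t)}v\dd v .
\]
If $2^n|t|\le\pi N/\theta$, then \eqref{eq:vdc} and partial summation give $|K_n(t)-K_n^\star(t)|\le C/N$.

Otherwise, $|K_n^\star(t)|\le C/(2^n|t|)\le C/N$. For $n$ large and $|t|\le1$, choose the integer $r\in[2,\theta+2]$ with $\lambda:=2^n|t|N^{-r}\in(N^{-3/2},N^{-1/2}]$. As $\theta$ is not an integer, the $r$-th derivative of $v\mapsto tv^\theta$ has size $\asymp\lambda$ on the block. Van der Corput's derivative test \cite[Theorem~5.13]{Ti} then bounds every partial sum of $e^{itk^\theta}$ over the block by
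\[
C\big(N\lambda^{1/(2^r-2)}+N^{1-4/2^r}\lambda^{-1/(2^r-2)}\big)\le CN^{1-\eta},
\]
for some $\eta=\eta(\theta)\in(0,1)$. Thus $|K_n-K_n^\star|\le CN^{-\eta}$ on $[-1,1]$. Both kernels are $C2^n$-Lipschitz, so this also shows that $\sum_n(K_n-K_n^\star)$ is H\"older continuous.

The frequencies in the block are $c2^n/N$-separated. For every interval $J$, the mean value theorem of Montgomery and Vaughan \cite{MV} therefore gives
\[
\int_JK_n^2\le C\big(|J|+N2^{-n}\big)\sum_{k\ge N_{n-1}}k^{-2}\le C\big(|J|/N+2^{-n}\big).
\]
Since also $|K_n|\le C$ and $\min\{r,2^{-n}\}\le r^{1-\alpha}/N$ for all $r>0$, this proves \eqref{A3}. Finally, $\int_\R(K_n^\star)^2\le C2^{-n}$. Summing over dyadic $r\le1$, we bound the left-hand side of \eqref{eq:close} by
\[
C\sum_rr^{-\gamma^2/2}\Big(\frac rN+\min\{rN^{-2\eta},2^{-n}\}\Big)\le C\big(2^{-\alpha n}+2^{-Dn}N^{-\eta\gamma^2}\big).
\]
This proves \eqref{eq:close} when $D<\alpha$.

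\smallskip
\emph{The random wave.} Here $K_n(y,t)$ is the sum of $\cos(\xi\cdot y-|\xi|t)/(2\pi|\xi|^2)$ over the lattice points $\xi$ of the annulus $2^{n-1}\le|\xi|<2^n$. In polar coordinates, one sees that $K_n^\star(y,t)$ is the integral of the same function over the annulus.

Let $(y,t)\in[-1,1]^3$. A line parallel to a coordinate axis meets the annulus in at most two intervals. On each of them, the phase has a monotone derivative bounded by $2$, and the amplitude has supremum and total variation $O(4^{-n})$. Applying \eqref{eq:vdc} in each coordinate in turn gives
\[
|K_n-K_n^\star|\le C2^{-n}=CN_n^{-1/2}.
\]
This also proves \eqref{eq:close} when $D<2$. By Plancherel's theorem, $\int_{\R^2}K_n^\star(y,t)^2\dd y\le C4^{-n}$ for each $t$. Hence the integral of $K_n^2$ over the part of $[-1,1]^3$ within distance $r$ of the origin is at most $Cr4^{-n}$, which is \eqref{A3}. \qed

\subsection{Gaussian coefficients}
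We now prove Theorem~\ref{thm:examples}(iii). The assumption that $a_1$ is not Gaussian was used only to bound the right-hand side of \eqref{eq:bessel} from below. We claim that Proposition~\ref{prop:sep} also holds for Gaussian coefficients under the additional hypothesis
\begin{equation}\label{eq:highrank}
N_{\ell+m}\iint\Cov(H(x),H(y))^2\,\rho(\mathrm dx)\rho(\mathrm dy)\le\rho(I)^2 .
\end{equation}
Indeed, normalize $\rho$. The orthonormal family of Section~\ref{sec:A} has at most $N_{\ell+m}$ elements, so \eqref{eq:highrank} and Cauchy--Schwarz give $\sum_u\omega_u\Var(\zeta_u)\le1$. The $W_1$-distance between two Gaussian laws on $\R$ is at least a constant times the difference of their standard deviations. By \eqref{eq:lead}, $\Var(\xi_u)\ge b_0^2$. So the right-hand side of \eqref{eq:bessel} is at least $cm-C\sqrt m$, and the claim follows.

Now take $M=M^\star$ in Section~\ref{sec:proof-i}. Up to an additive constant, $H(x)$ is the difference of the averages of $G$ over two subsets of $Q_\ell(x)$. Since $|(K^\star)'(t)|\le C/|t|$, we have
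\[
|\Cov(H(x),H(y))|\le C_m\min\{1,2^{-\ell}|x-y|^{-1}\}.
\]
By \eqref{eq:energy}, the left-hand side of \eqref{eq:highrank} has mean at most $C_m2^{-\ell(1-s-\alpha)}$, which tends to $0$. Hence the probability that $\rho$ is regular but violates \eqref{eq:highrank} tends to $0$ as $n\to\infty$, and Step 3 gives the same contradiction as before. \qed

\subsection{Open questions}
Theorem~\ref{thm:main} does not cover the single value $\gamma=\gamma_*$, where we expect the answer to depend on finer features of the modes. Integer exponents $\theta\ge2$ in \eqref{eq:sparse} are also excluded, because the covariance then has further singularities at rational multiples of $\pi$.

The proof of part (i) uses nothing about $M$ beyond \eqref{eq:Zprime}, for some jointly Gaussian fields $G_j$ that are constant on the cubes of $\cD_j$. It therefore applies to every random measure that is log-normal in this weak sense. We do not know whether it extends to GMCs with completely arbitrary kernels, in the sense of \cite{Sh}.

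\appendix
\section{Thick points and moments of the chaos}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
By \eqref{eq:laplace} and \eqref{A2}, for $j\le n$ and $|x-z|\le\sqrt d\,2^{-j}$,
\[
\E\big[\cE_n(x)e^{\pm\ep S_j(z)}\big]\le C2^{(\pm\gamma\ep+\ep^2/2)j}.
\]
By the exponential Markov inequality, a crossing of the barrier at level $j$ contributes at most $C2^{-\ep b-\ep^2j/2}$ to $\E[\cE_n(x)-w_n(x)]$. Summing over $j$ gives (a). The negative sign gives the second bound in (c), and the first follows from $\E[e^{\gamma S_n(z)}]\le C2^{\gamma^2n/2}$.

For (b), set $j_1:=0$. For $i\ge2$, let $j_i$ be the largest $j\in\{0,\dots,n\}$ with $2^jd_i\le\sqrt d$. The barrier gives
\[
w_n(x_i)\le C2^{-\gamma^2n/2}\,2^{\gamma((\gamma+\ep)j_i+b)}\,e^{\gamma(S_n-S_{j_i})(x_i)}.
\]
For $l<i$, the covariance of $(S_n-S_{j_i})(x_i)$ and $(S_n-S_{j_l})(x_l)$ is $(K_{\le n}-K_{\le j})(x_i,x_l)$, where $j=\max\{j_i,j_l\}$. Either $j=n$ or $2^{j+1}|x_i-x_l|>1$, so this covariance is bounded, by \eqref{A2}. By \eqref{eq:laplace}, the product of the $k$ exponentials has mean at most $C_k\prod_i2^{\gamma^2(n-j_i)/2}$. This gives (b).
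\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
We use the following standard consequence of Kahane's convexity inequality and the finiteness of the positive and negative moments of GMC \cite[Section~2]{RV}. Let $\beta<\sqrt{2d}$ and $p\in(-\infty,2d/\beta^2)$. Suppose that a centered Gaussian field $W$ on $I$ has covariance within $C_0$ of $\log\min\{L,|x-y|^{-1}\}$, for some $L\in[1,\infty]$. Then
\begin{equation}\label{eq:kahane}
\E\Big[\Big(\int_Ie^{\beta W-\frac{\beta^2}2\E[W^2]}\dd x\Big)^p\Big]\le C(d,\beta,p,C_0).
\end{equation}
(The case $L=\infty$ follows from the case of the dyadic averages of $W$, by Jensen's inequality and Fatou's lemma.)

\smallskip
\emph{The measure $\mu$.} Let $n\le j\le J$, $Q:=Q_j(x)$ and $p<2d/\gamma^2$. Consider
\[
\Psi(a):=e^{\gamma S_n(x)}\Big(2^{dj}\int_Qe^{\gamma W(y)}\dd y\Big)^p,\qquad W(y):=S_J(y)-S_j(x).
\]
We first compare $\E[\Psi(a)]$ with $\E[\Psi(g)]$ by Lindeberg's method. Set $\epsilon_k:=\|\phi_k\|_\infty$. The derivatives in $a_k$ of the logarithm of the integral are cumulants of a function bounded by $2\gamma\epsilon_k$. Thus $|\partial_k^r\log\Psi|\le C\epsilon_k^r$ for $r=1,2,3$. With the other coordinates frozen, $\Psi$ is a function $\Psi_k(t)$ of $a_k=t$ which satisfies
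\[
\Psi_k(t)\ge\Psi_k(0)e^{-C\epsilon_k|t|}\,,\qquad|\Psi_k'''(t)|\le C\epsilon_k^3\Psi_k(0)e^{C\epsilon_k|t|}.
\]
The first two moments of $a_k$ and $g_k$ agree. By Taylor's formula, exchanging one for the other multiplies the mean of $\Psi$ by at most $1+C\epsilon_k^3$. Since $\sum_k\epsilon_k^3<\infty$, we get $\E[\Psi(a)]\asymp\E[\Psi(g)]$. This comparison holds for any real $p$ and any domain of integration.

For Gaussian coefficients, tilting by $e^{\gamma S_n(x)}$ shifts $W(y)$ by $\gamma(K_{\le n}(x,y)-K_{\le n}(x,x))$, which is bounded on $Q$. By \eqref{A2}, the covariance of $W$ on $Q$ is $\log\min\{2^{J-j},2^{-j}|y-y'|^{-1}\}+O(1)$. Rescaling $Q$ to $I$ and using \eqref{eq:kahane}, we find $\E[\Psi(g)]\le C2^{\gamma^2n/2}2^{p\gamma^2(J-j)/2}$. Hence, for the coefficients $a$,
\[
\E\Big[\cE_n(x)\Big(\frac{2^{dj}\mu_J(Q)}{\cE_j(x)}\Big)^p\Big]\le C .
\]
Taking $n=j=0$ and $p>1$ gives the first assertion. In particular, $\E[\mu]$ is Lebesgue measure, so $\mu(\partial Q)=0$ and $\mu_J(Q)\to\mu(Q)$ almost surely. Taking $p=1$ and $p=-2$ and applying Fatou's lemma gives \eqref{eq:Z}.

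\smallskip
\emph{The measure $M$.} For $Q\in\cD_j$ and $y\in Q$, we have
\begin{equation}\label{eq:avg}
\E[G(y)G_Q]=j\log2+O(1).
\end{equation}
This gives the second bound in \eqref{eq:Zprime}. It also shows that $G-G_Q$, rescaled from $Q$ to $I$, has covariance $\log|y-y'|^{-1}+O(1)$. For $Q=Q_j(x)$, the total mass of the GMC of this rescaled field is within constant factors of $e^{Z_j'(x)}$. By \eqref{eq:kahane}, $\E[e^{pZ_j'(x)}]\le C_p$ for all $p<2d/\beta^2$. In particular, all moments of $Z_j'(x)$ are bounded uniformly in $j$ and $x$.

Finally, write $\bar M_n(x)=e^{G_n(x)}e^{Z_n'(x)}$. The first factor has bounded mean. By \eqref{eq:avg}, tilting by it shifts $G$ on $Q_n(x)$ by a constant plus a bounded function, which changes $Z_n'(x)$ and $Z_j'(x)$ by $O(1)$. Therefore
\[
\E\big[\bar M_n(x)Z_j'(x)^4\big]\le C\,\E\big[e^{Z_n'(x)}\big(1+Z_j'(x)^4\big)\big]\le C,
\]
by H\"older's inequality.
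\end{proof}

\end{document}
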